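\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\nn}{\nonumber}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rms}{\omega_{\rm rms}}

\begin{document}

\title{Optimal weak force sensing through coherent noise cancellation with a dephasing atomic ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact limit on weak force sensing for stationary linear sensors whose auxiliary modes, atomic or optical, decay at a rate of at least $\Gamma$. For any weighting of the detection band, the smallest added noise is half the trace norm of an explicit kernel. No network of cavities, atomic ensembles, optical parametric amplifiers (OPAs), squeezed inputs and feedback goes below this value, and a stable hybrid optomechanical system comes arbitrarily close to it. This system cancels the back action at all frequencies without matching $\Gamma$ to the mechanical damping rate $\gamma$. For $\Gamma=\gamma$, one parametrically driven ensemble is optimal. It lowers the known floor of coherent quantum noise cancellation by a factor that grows without bound as the band moves away from the mechanical resonance. For a band much wider than $\Gamma$, the limit is $\hbar m(\Gamma\rms+|\Gamma-\gamma|\langle|\omega|\rangle)$, where $m$ is the mass of the oscillator. For $\Gamma\ll\gamma$, squeezed light and one additional OPA bring the noise within 6\% of the dissipative quantum limit over two decades of frequency.
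\end{abstract}

\maketitle

\section{Introduction}\label{I}

The continuous measurement of a weak force is disturbed by the shot noise and the back action of the probe light, whose balance gives the standard quantum limit (SQL) \cite{BK,AKM}. An auxiliary oscillator with a negative effective mass can remove the back action by destructive interference \cite{Hammerer,Tsang}. This method, coherent quantum noise cancellation (CQNC), has been tested with atomic spins \cite{Moller}, and an all-optical ancilla has also been built \cite{Johny}.

Wimmer \textit{et al.} \cite{Wimmer} showed that the decay of the ancilla leaves a noise floor. Bariani \textit{et al.} \cite{Bariani} proposed an ultracold atomic ensemble as the ancilla, and Singh \textit{et al.} \cite{Singh} added an intracavity optical parametric amplifier (OPA) to reduce the shot noise. In units of $\hbar m\omega_m\gamma$, the added noise of this hybrid system at high power is
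\begin{align}\label{floor}
S_{CQNC}=\frac{\omega^2+\omega_m^2+\gamma^2/4}{2\omega_m^2},
\end{align}
where $m$, $\omega_m$ and $\gamma$ are the mass, frequency and damping rate of the mechanical oscillator. Squeezed injection \cite{Motazedifard}, an optimized homodyne angle \cite{Allahverdi}, cascaded layouts \cite{Schweer} and magnon ancillas \cite{Roy} have been studied as well. In each case the ancilla leaves such a floor, and exact cancellation requires its decay rate $\Gamma$ to match $\gamma$. Zeuthen \textit{et al.} \cite{Zeuthen} eased the demands on the spin system by matching effective instead of bare resonance frequencies, but did not determine the best possible scheme.

The known lower bounds leave this question open. Every stationary linear meter obeys the dissipative quantum limit (DQL) \cite{KZ}, which in the same units is
\begin{align}\label{dql}
S_{DQL}=|\omega|/\omega_m .
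\end{align}
It can be reached at a chosen frequency \cite{KZ,Woodworth}, but away from resonance it lies far below Eq.~\eqref{floor}. The limits set by optical loss \cite{MSE,Korobko} vanish at high power, and those of Ref.~\cite{Roda} for a damped oscillator are set by its thermal bath. None of them depends on the lifetime of the ancilla. The loss of filter cavities has been analyzed for particular topologies \cite{Kimble,MYAC}.

In this paper we determine the best sensitivity allowed by a given $\Gamma$, and we construct a hybrid system that approaches it. The key step is an identity that relates the noise at two different frequencies. It restricts the sensitivity over a band, much as the Bode--Fano relation restricts impedance matching \cite{Fano}. Section \ref{II} introduces the hybrid system and the class of sensors with which it is compared. Section \ref{III} derives the limit, Eq.~\eqref{main}, evaluates it in closed form, and gives estimates for the parameters of Ref.~\cite{Singh}. Section \ref{IV} contains our conclusions.

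\section{Hybrid optomechanical system and model}\label{II}

\subsection{The hybrid system}

We start from the linearized system of Ref.~\cite{Singh}. A resonantly driven cavity with quadratures $x_a,p_a$ contains an OPA of gain $G$. It is coupled to the mechanical oscillator $X,P$ and to a negative-mass atomic oscillator $x_d,p_d$. The Hamiltonian is
\begin{align}\label{H}
\frac{H}{\hbar}={}&\frac{\omega_m}{2}(X^2+P^2)+G(x_ap_a+p_ax_a)\nn\\
&+g\,x_a(X+x_d)-\frac{\omega_m}{2}p_d^2-\frac{\Omega^2}{2\omega_m}x_d^2 ,
\end{align}
with $\Omega^2=\omega_m^2-\gamma^2/4$. As in Refs.~\cite{Bariani,Singh}, dephasing damps the bare atomic quadratures $\tilde x,\tilde p$ at the amplitude rate $\Gamma/2$. It also adds vacuum noise $\zeta$, which cannot be accessed. We make two changes to this system.

First, we allow a parametric drive on the atoms, so that $(x_d,p_d)^T=T(\tilde x,\tilde p)^T$ with a symplectic matrix $T$. The undriven case is $T=1$. We shall use
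\begin{align}\label{T}
T=\begin{pmatrix}a&0\\ a\gamma/2\omega_m&1/a\end{pmatrix},\qquad a=\sqrt{\omega_m/\omega_0},
\end{align}
where $\omega_0>0$ is a free frequency. The atom-field coupling is then $ag\,x_a\tilde x$, and the atomic Hamiltonian is
\begin{align}
-\frac{\hbar}{2}\Big[\omega_0\tilde p^2+\frac{\omega_m^2}{\omega_0}\tilde x^2+\frac{\gamma}{2}(\tilde x\tilde p+\tilde p\tilde x)\Big].
\end{align}
This describes precession together with one-axis twisting.

Second, we couple the atoms at the rate $|\gamma-\Gamma|$ to a traveling field with quadratures $\xi$, whose output is discarded. We call this channel the atomic port. The coupling is of beam-splitter type if $\Gamma<\gamma$ and of two-mode-squeezing type if $\Gamma>\gamma$; both are standard light-atom interactions \cite{HSP}. The port broadens or narrows the atomic line so that its total width is $\gamma$.

The Heisenberg--Langevin equations are
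\begin{align}
\dot X&=\omega_mP,\label{e1}\\
\dot P&=-\omega_mX-\gamma P-gx_a+\sqrt\gamma\,(F_{ext}+F_{th}),\\
\dot x_a&=-(\kappa_t/2-2G)x_a+\sqrt\kappa\,x_{in}+\sqrt{\kappa_0}\,x_l,\\
\dot p_a&=-(\kappa_t/2+2G)p_a-g(X+x_d)\nn\\
&\quad+\sqrt\kappa\,p_{in}+\sqrt{\kappa_0}\,p_l,\\
\dot x_d&=-\tfrac{\gamma}{2}x_d-\omega_mp_d+f_x,\\
\dot p_d&=-\tfrac{\gamma}{2}p_d+(\Omega^2/\omega_m)x_d-gx_a+f_p.\label{e6}
\end{align}
Here $\kappa$ and $\kappa_0\ge\Gamma$ are the external and internal cavity decay rates, and $\kappa_t=\kappa+\kappa_0$. Forces are measured in units of $\sqrt{\hbar m\omega_m\gamma}$. The atomic noise is
\begin{align}\label{f}
f=T\big(\sqrt\Gamma\,\zeta+\sqrt{|\gamma-\Gamma|}\,\Theta\,\xi\big),
\end{align}
where $\Theta={\rm diag}(\sigma,1)$ and $\sigma$ is the sign of $\gamma-\Gamma$. A vacuum quadrature has symmetrized spectral density $1/2$. In our conventions, matched damping means $\Gamma=\gamma$.

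The equations are triangular, since $x_a$ drives the two oscillators and they drive only $p_a$. The system is therefore stable for every $g$ when $|G|<\kappa_t/4$.

\subsection{General sensor}\label{class}

We compare this system with all sensors of the following kind. The oscillator is joined to any finite number of auxiliary modes with quadratures $z$, and to any finite number of traveling fields $\xi$. Let $r=(X,P,z)$, and let $J$ denote the symplectic matrix of the appropriate size, with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The Hamiltonian is $\hbar\,r^T\mathsf Hr/2$, and the output fields are $\Lambda r-\xi$ for a real matrix $\Lambda$. With $d/dt\to i\omega$, the Langevin equations are
\begin{align}
i\omega r&=Ar-C\xi+\sqrt\Gamma\,\zeta+\sqrt\gamma\,\hat e_P(F_{ext}+F_{th})+Ry,\label{gen}\\
A&=J\mathsf H+\tfrac12C\Lambda-{\rm diag}(0,\gamma,\tfrac\Gamma2,\dots,\tfrac\Gamma2),\\
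y&=D(\Lambda r-\xi),\qquad C=J\Lambda^TJ .\label{y}
\end{align}
The loss noise $\zeta$ acts on $z$, and $\hat e_P$ is the unit vector along $P$. The real matrix $D$ selects the recorded signals $y$. The filter $R(\omega)$ describes any linear feedback for which the closed loop is stable. We assume three things.

(i) The meter couples to the position. That is, $P$ enters the Hamiltonian only through $\hbar\omega_mP^2/2$, and the $P$ column of $\Lambda$ is zero.

(ii) The records commute, $DJD^T=0$.

(iii) The inputs $\xi$ and $\zeta$ are independent white noises. Their symmetrized covariances obey the uncertainty relations $\Sigma_\xi\pm iJ/2\ge0$ and $\Sigma_\zeta\pm iJ/2\ge0$.

Cascading and coherent feedback preserve this form \cite{GJ}. Additional loss and detector inefficiency are further traveling fields, so $\Gamma$ is the smallest intrinsic loss rate in the sensor. The inputs may be thermal, squeezed or entangled. A frequency-dependent squeezed state or readout angle must be produced by modes that are counted in $z$. The class thus contains variational readout, speed meters, optical springs, and CQNC with any number of ancillas. It includes the system of Eqs.~\eqref{e1}--\eqref{e6}.

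The force is estimated by any linear filter $c(\omega)$ of the records, normalized so that
\begin{align}\label{est}
c^Ty=F_{ext}+F_{th}+F_{add}.
\end{align}
The thermal force is the same for all sensors. We therefore study the symmetrized spectral density $S(\omega)$ of $F_{add}$, and its band average
\begin{align}
\langle S\rangle=\int S(\omega)\,dw(\omega).
\end{align}
The weight $w$ is any even probability measure of bounded support, such as the normalized spectrum of the expected signal. We write $\rms=\langle\omega^2\rangle^{1/2}$ and assume $\rms>0$.

\section{Force sensing and CQNC}\label{III}

\subsection{Added noise of the hybrid system}

Let $\chi_m=\omega_m/(\omega_m^2-\omega^2+i\gamma\omega)$. Since $(i\omega+\gamma/2)^2+\Omega^2=\omega_m/\chi_m$, Eqs.~\eqref{e1}--\eqref{e6} give
\begin{align}
X&=\chi_m[-gx_a+\sqrt\gamma\,(F_{ext}+F_{th})],\\
x_d&=\chi_m[gx_a+e^Tf],\qquad e=\Big(\frac{i\omega+\gamma/2}{\omega_m},\,-1\Big)^T.
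\end{align}
The back action $x_a$ cancels exactly in $X+x_d$, at all frequencies and for every $\Gamma$.

We detect $\sqrt\kappa\,p_a-p_{in}$ with efficiency $\eta$, which admits a vacuum quadrature $p_v$. With $\lambda=(i\omega+\kappa_t/2+2G)^{-1}$, the added force is
\begin{align}\label{Fadd}
F_{add}={}&\frac{e^Tf}{\sqrt\gamma}-\frac{1}{g\chi_m\sqrt{\kappa\gamma}}\Big[(\kappa-\lambda^{-1})p_{in}\nn\\
&+\sqrt{\kappa\kappa_0}\,p_l+\sqrt{\eta^{-1}-1}\,\lambda^{-1}p_v\Big].
\end{align}
Hence $S=S_{at}+S_{shot}$, where
\begin{align}\label{shot}
S_{shot}=\frac{|\kappa-\lambda^{-1}|^2+\kappa\kappa_0+(\eta^{-1}-1)|\lambda|^{-2}}{2g^2\kappa\gamma|\chi_m|^2}.
\end{align}
This term vanishes uniformly on any bounded band as $g\to\infty$, for any $\kappa_0$ and any $\eta>0$.

For $T=1$ and $\Gamma=\gamma$, the atomic term is $|e|^2/2$, which is Eq.~\eqref{floor}. For the drive \eqref{T} we have instead $T^Te=(i\omega,-\omega_0)^T/\sqrt{\omega_0\omega_m}$. If the quadratures of $\xi$ are uncorrelated and have spectra $S_x$ and $S_p$, then
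\begin{align}\label{Sat}
S_{at}=\frac{\Gamma}{\gamma}\,\frac{\omega^2+\omega_0^2}{2\omega_0\omega_m}
+\Big|1-\frac\Gamma\gamma\Big|\,\frac{\omega^2S_x+\omega_0^2S_p}{\omega_0\omega_m}.
\end{align}
With vacuum at the port, the best choice is $\omega_0=\rms$, and it gives
\begin{align}\label{vac}
\langle S_{at}\rangle=\frac{\Gamma+|\Gamma-\gamma|}{\gamma}\,\frac{\rms}{\omega_m}.
\end{align}

\subsection{Lower bound for all sensors}

Consider any sensor of Sec.~\ref{class}. Define
\begin{align}
q^T&=c^TD\Lambda\,(i\omega-A-RD\Lambda)^{-1},\\
s&=D^T(c+R^Tq).
\end{align}
These vectors satisfy
\begin{align}\label{adj}
i\omega q=A^Tq+\Lambda^Ts .
\end{align}
Solving Eqs.~\eqref{gen}--\eqref{y}, we find that Eq.~\eqref{est} requires $q_P=1/\sqrt\gamma$ and that
\begin{align}
&F_{add}=v^T\zeta+u^T\xi,\qquad S=v^\dagger\Sigma_\zeta v+u^\dagger\Sigma_\xi u,\label{Suv}\\
&v=\sqrt\Gamma\,q_z,\qquad u=-J\Lambda Jq-s .
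\end{align}
By assumption (i), the $P$ component of Eq.~\eqref{adj} reads $\omega_mq_X=(i\omega+\gamma)q_P$. The mechanical part $q_m=(q_X,q_P)$ is therefore the same for every sensor.

Now take two frequencies $\omega$ and $\omega'$. We mark quantities evaluated at $\omega'$ by a prime, and set $\delta=\omega-\omega'$. Equation \eqref{adj} gives
\begin{align}\label{s1}
i\delta\,q'^\dagger Jq=q'^\dagger(AJ+JA^T)q+q'^\dagger J\Lambda^Ts+s'^\dagger\Lambda Jq .
\end{align}
The Hamiltonian drops out of the first term, because
\begin{align}
AJ+JA^T=J\Lambda^TJ\Lambda J-(\gamma J\oplus\Gamma J).
\end{align}
Assumption (ii) implies $s'^\dagger Js=0$, so that
\begin{align}\label{s2}
u'^\dagger Ju=-q'^\dagger J\Lambda^TJ\Lambda Jq-q'^\dagger J\Lambda^Ts-s'^\dagger\Lambda Jq .
\end{align}
Adding Eqs.~\eqref{s1} and \eqref{s2} removes $\Lambda$ and $s$ as well:
\begin{align}
(\gamma+i\delta)\,q_m'^\dagger Jq_m+(\Gamma+i\delta)\,q_z'^\dagger Jq_z+u'^\dagger Ju=0 .
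\end{align}
Here $q_m'^\dagger iJq_m=(\omega+\omega')/\gamma\omega_m$. In terms of the Hermitian kernels
\begin{align}
W=\frac{\omega+\omega'}{\omega_m},\quad V=v'^\dagger iJv,\quad U=u'^\dagger iJu,
\end{align}
we obtain the two-frequency identity
\begin{align}\label{id}
(1+i\delta/\gamma)W+(1+i\delta/\Gamma)V+U=0 .
\end{align}
At $\delta=0$ this is the commutator balance that underlies the DQL \cite{KZ}. The stronger limit comes from $\delta\ne0$.

We regard a kernel $O(\omega',\omega)$ as an operator on $L^2(w)$, acting as $\phi\mapsto\int O(\omega',\omega)\phi(\omega)\,dw(\omega)$. Its trace norm $\|O\|_1$ is the sum of the absolute values of its eigenvalues. Dividing a kernel by $1+i\delta/\Gamma$ amounts to applying the map
\begin{align}\label{E}
\mathcal E[O]=\int_0^\infty\Gamma e^{-\Gamma\tau}\,e^{i\hat\omega\tau}Oe^{-i\hat\omega\tau}\,d\tau,
\end{align}
where $\hat\omega$ is multiplication by $\omega$. This is an average of unitary conjugations, so it cannot increase the trace norm. Equation \eqref{id} becomes
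\begin{align}\label{KVU}
K=-V-\mathcal E[U],
\end{align}
with a kernel that does not depend on the design of the sensor,
\begin{align}\label{K}
K(\omega',\omega)=\frac{\omega+\omega'}{\omega_m}\;\frac{1+i(\omega-\omega')/\gamma}{1+i(\omega-\omega')/\Gamma}.
\end{align}

It remains to bound $V$ and $U$ by the noise. This step is the one used in Holevo's bound for noncommuting observables \cite{Holevo}. We may assume $\langle S\rangle<\infty$. Let $N$ be the operator with kernel $2v'^\dagger\Sigma_\zeta v$. By assumption (iii), $N+V$ and $N-V$ are positive. Since $V$ is half their difference,
\begin{align}\label{VN}
\|V\|_1\le\Tr N=2\langle v^\dagger\Sigma_\zeta v\rangle .
\end{align}
In the same way, $\|U\|_1\le2\langle u^\dagger\Sigma_\xi u\rangle$. Equations \eqref{Suv} and \eqref{KVU} then show that every sensor obeys
\begin{align}\label{lower}
\langle S\rangle\ge\tfrac12\|K\|_1 .
\end{align}

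\subsection{Reaching the bound}

We now show that the hybrid system comes arbitrarily close to Eq.~\eqref{lower}. Let $w$ be supported in $|\omega|\le\omega_+$. Start with $T=1$, and let the field entering the atomic port be vacuum that has passed through $n$ resonant cavities in cascade. Each cavity has external rate $\nu$, intrinsic loss $\Gamma$, and reflection coefficient
\begin{align}
t(\omega)=\frac{\nu-\Gamma-2i\omega}{\nu+\Gamma+2i\omega},\qquad|t|<1 .
\end{align}
The chain acts in one direction only, so stability and Eq.~\eqref{Fadd} are unaffected.

Write $e^Tf/\sqrt\gamma=v^T\zeta+u^T\xi$. Here $\zeta$ collects the loss noises of the ensemble and the $n$ cavities, and $\xi$ is the vacuum at the head of the chain. Then
\begin{align}\label{un}
|u|^2=|1-\Gamma/\gamma|\,|t|^{2n}|e|^2\le\epsilon_n
\end{align}
for $|\omega|\le\omega_+$, with constants $\epsilon_n\to0$. The remaining terms of Eq.~\eqref{Fadd} contain only $p$ quadratures, so they contribute nothing to $V$ or $U$. Equation \eqref{KVU} therefore holds for the present $v$ and $u$. Since $\|U\|_1\le\langle|u|^2\rangle$, it gives
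\begin{align}\label{Vn}
\|V\|_1\le\|K\|_1+\epsilon_n .
\end{align}

Next we apply a parametric drive to all $n+1$ modes together. Let $T$ be a symplectic matrix of size $2n+2$. We keep the Hamiltonian and all couplings fixed as functions of $z$, but take the physical, lossy modes to be $\tilde z=T^{-1}z$. The damping $-\Gamma\tilde z/2$ is proportional to the identity, so it has the same form in terms of $z$. The only change in the equations for $z$ is $\zeta\to T\zeta$. The new sensor is again stable and in the class of Sec.~\ref{class}, and
\begin{align}\label{SatT}
S_{at}=\tfrac12v^\dagger TT^Tv+\tfrac12|u|^2 .
\end{align}

The average of the first term is $\frac12\Tr(T^TQT)$, with $Q=\langle vv^\dagger\rangle$. This matrix is real, because $w$ is even and $v(-\omega)=v(\omega)^*$. If $Q>0$, Williamson's theorem \cite{Williamson} provides a symplectic $T$ with
\begin{align}
T^TQT={\rm diag}(\mu_0,\mu_0,\dots,\mu_n,\mu_n),
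\end{align}
where $\pm\mu_j$ are the eigenvalues of $iJQ$. These are also the nonzero eigenvalues of $V$. Indeed, $V=\mathsf v^\dagger iJ\mathsf v$ and $Q=\mathsf v\mathsf v^\dagger$ for the map $\mathsf v\phi=\int v\phi\,dw$. Thus $\Tr(T^TQT)=\|V\|_1$. If $Q$ is singular, we add a small multiple of the identity and use the continuity of the eigenvalues. In both cases,
\begin{align}\label{upper}
\inf_T\langle S_{at}\rangle\le\tfrac12\|V\|_1+\tfrac12\epsilon_n\le\tfrac12\|K\|_1+\epsilon_n .
\end{align}

Letting $n$ and $g$ grow, and using Eq.~\eqref{lower}, we reach our main result. \textit{For all $\gamma>0$ and $\Gamma>0$ and every weight $w$, the infimum of $\langle S\rangle$ over the sensors of Sec.~\ref{class} is}
\begin{align}\label{main}
S_{min}=\tfrac12\|K\|_1 ,
\end{align}
\textit{and it is approached by stable hybrid systems with exact back-action cancellation.}

The same construction determines all attainable noise curves. \textit{Let $S_*$ be continuous and even on a compact symmetric band. Sensors with $S\le S_*+\epsilon$ on the band exist for every $\epsilon>0$ if and only if $\langle S_*\rangle\ge\frac12\|K\|_1$ for every weight on the band.}

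Necessity follows from Eq.~\eqref{lower}. For sufficiency, consider the convex set of real symmetric matrices $M$ with $M+iJ\ge0$. It contains every $TT^T$, and by Williamson's theorem each of its elements is bounded below by some $TT^T$. The function $\Phi(M,w)=\langle\frac12v^\dagger Mv-S_*\rangle$ is continuous and affine in each argument, and the weights form a weakly compact convex set. The minimax theorem \cite{Sion} and Eq.~\eqref{Vn} give
\begin{align}
\inf_M\max_w\Phi=\max_w\inf_M\Phi\le\epsilon_n/2 .
\end{align}
The maximum over $w$ on the left is the maximum over the frequencies of the band. By Eq.~\eqref{SatT}, a suitable $T$ gives $S_{at}\le S_*+\epsilon_n+\epsilon/2$ throughout the band. Taking $n$ and $g$ large completes the proof.

\subsection{Matched damping}

For $\Gamma=\gamma$ the kernel reduces to $W$. In terms of the orthonormal functions $\phi_0=1$ and $\phi_1=\omega/\rms$,
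\begin{align}
W=\frac{\rms}{\omega_m}\big(|\phi_0\rangle\langle\phi_1|+|\phi_1\rangle\langle\phi_0|\big),
\end{align}
and therefore
\begin{align}\label{matched}
S_{min}=\rms/\omega_m .
\end{align}
This equals Eq.~\eqref{vac}. One driven ensemble is thus optimal among all sensors, and no chain is needed. Its gain over Eq.~\eqref{floor} is
\begin{align}
\frac{\langle S_{CQNC}\rangle}{S_{min}}\ge\frac12\Big(\frac{\omega_m}{\rms}+\frac{\rms}{\omega_m}\Big),
\end{align}
which is unbounded both below and above resonance. When $\rms=\omega_m$, the undriven ensemble is already optimal up to the term $\gamma^2/4$.

Equation \eqref{matched} also explains the parabolic shape of the floor. Suppose that a sensor reaches the DQL at $\omega_0>0$. Put total weight $1-p$ on $\pm\omega_0$ and $p$ on $\pm\omega$. Then
\begin{align}
(1-p)\omega_0+p\,\omega_mS(\omega)\ge\sqrt{\omega_0^2+p(\omega^2-\omega_0^2)} .
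\end{align}
At first order in $p$, this gives $S(\omega)\ge(\omega^2+\omega_0^2)/2\omega_0\omega_m$ at every frequency. The right side is exactly Eq.~\eqref{Sat} at $\Gamma=\gamma$.

\subsection{Unmatched damping}

Let $w$ have a density bounded by $w_{max}$, supported in $0<\omega_-\le|\omega|\le\omega_+$. We show that for a wide band the limit takes the form
\begin{align}\label{wb}
S_{wb}=\frac\Gamma\gamma\,\frac{\rms}{\omega_m}+\Big|1-\frac\Gamma\gamma\Big|\frac{\langle|\omega|\rangle}{\omega_m}.
\end{align}

For the lower bound, write $K=(\Gamma/\gamma)W+(1-\Gamma/\gamma)\overline W$ with $\overline W=\mathcal E[W]$. Testing $\overline W$ against the sign of $\omega$ gives
\begin{align}\label{W1}
\|\overline W\|_1\ge\Tr[{\rm sgn}(\hat\omega)\overline W]=2\langle|\omega|\rangle/\omega_m .
\end{align}
Moreover, $\overline W=(\hat\omega\rho+\rho\hat\omega)/\omega_m$ with $\rho=\mathcal E[|\phi_0\rangle\langle\phi_0|]$. By Parseval's identity,
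\begin{align}
\langle\phi|\rho|\phi\rangle&=\int_0^\infty\!\Gamma e^{-\Gamma\tau}\Big|\int e^{-i\omega\tau}\phi\,dw\Big|^2d\tau\nn\\
&\le2\pi\Gamma w_{max}\|\phi\|^2 .
\end{align}
The operator norm therefore obeys $\|\overline W\|\le4\pi\Gamma w_{max}\omega_+/\omega_m$.

Let $\Pi$ be the projector on the span of $\phi_0$ and $\phi_1$, and let $\Pi'=1-\Pi$. Discarding off-diagonal blocks cannot increase the trace norm, so
\begin{align}
\|K\|_1\ge\|\Pi K\Pi\|_1+\|\Pi'K\Pi'\|_1 .
\end{align}
The operator $W$ lies entirely in the first block. Each of $\Pi\overline W\Pi$, $\Pi\overline W$ and $\Pi'\overline W\Pi$ has rank at most two, and hence trace norm at most $2\|\overline W\|$. Using $\Pi'\overline W\Pi'=\overline W-\Pi\overline W-\Pi'\overline W\Pi$, we find
\begin{align}
\|K\|_1\ge\frac\Gamma\gamma\|W\|_1+\Big|1-\frac\Gamma\gamma\Big|\big(\|\overline W\|_1-6\|\overline W\|\big).
\end{align}
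With Eq.~\eqref{W1}, this gives
\begin{align}\label{wblower}
S_{min}\ge S_{wb}-12\pi\Gamma w_{max}\frac{\omega_+}{\omega_m}\Big|1-\frac\Gamma\gamma\Big| .
\end{align}

For the upper bound, a few OPAs can replace the long chain. The port term of Eq.~\eqref{Sat} is smallest when $S_p=|\omega|/2\omega_0$ and $S_x=1/4S_p$, so we need a squeezing factor proportional to $|\omega|$. Consider an OPA cavity with external rate $\alpha+\beta$, gain $(\beta-\alpha)/4$ and intrinsic loss $\kappa_1\ge\Gamma$, where $\alpha,\beta>0$. It is stable, and it transforms the spectra as
\begin{align}\label{opa}
S_p\to\frac{[\omega^2+(\alpha-\kappa_1/2)^2]S_p+(\alpha+\beta)\kappa_1/2}{\omega^2+(\beta+\kappa_1/2)^2},
\end{align}
with $\alpha$ and $\beta$ exchanged for $S_x$. We send white squeezed light with $S_p=h_0/2\omega_0=1/4S_x$ through $n$ such OPAs. As $\kappa_1\to0$, the output tends uniformly to $S_p=h/2\omega_0=1/4S_x$, where
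\begin{align}\label{h}
h(\omega)=h_0\prod_{j=1}^n\frac{\omega^2+\alpha_j^2}{\omega^2+\beta_j^2}.
\end{align}

We choose the parameters by Zolotarev's theorem \cite{Akhiezer,BT}. (A related problem, the synthesis of $1/|\omega|$ spectra with few damped modes, is treated in Ref.~\cite{Xiang}.) The theorem states that for each $k$ there are points $\omega_1,\dots,\omega_k$ in $[\omega_-,\omega_+]$ such that, on this interval,
\begin{align}\label{Z}
\prod_{j=1}^k\Big(\frac{\omega_j-\omega}{\omega_j+\omega}\Big)^2\le Z_k\le4\exp\Big[-\frac{\pi^2k}{\ln(4\omega_+/\omega_-)}\Big],
\end{align}
with $Z_k<1$. Take $k=2n+1$, write
\begin{align}
\prod_{j=1}^k(\omega_j+\omega)=E(\omega^2)+\omega\,O(\omega^2),
\end{align}
and set $h=E/O$. Along the positive imaginary axis, the phase of this product increases from $0$ to $k\pi/2$. Hence the polynomials $E$ and $O$, both of degree $n$, each have $n$ negative roots. So $h$ has the form \eqref{h}, with $h_0=\sum_j\omega_j$.

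By construction, $(h-\omega)^2/(h+\omega)^2$ is the product in Eq.~\eqref{Z}. The port term of Eq.~\eqref{Sat} thus obeys
\begin{align}\label{port}
\frac{\omega^2S_x+\omega_0^2S_p}{\omega_0\omega_m}=\frac{\omega^2/h+h}{2\omega_m}\le\frac{1+Z_k}{1-Z_k}\,\frac{|\omega|}{\omega_m}
\end{align}
at every frequency of the band. Now set $\omega_0=\rms$ and $\kappa_1=\Gamma$, and let first $\Gamma\to0$ and then $n\to\infty$. Equations \eqref{Sat}, \eqref{wblower} and \eqref{port} prove that $S_{min}/S_{wb}\to1$ as $\Gamma\to0$ at fixed $w$, uniformly in $\gamma$. In physical units, the wide-band limit is
\begin{align}\label{phys}
\hbar m\omega_m\gamma\,S_{wb}=\hbar m\big(\Gamma\rms+|\Gamma-\gamma|\langle|\omega|\rangle\big).
\end{align}

For $\Gamma\ll\gamma$, the first term of Eq.~\eqref{Sat} disappears, and Eq.~\eqref{port} shows that the DQL is approached over the whole band at once. For $\omega_+/\omega_-=100$, the factor $(1+Z_k)/(1-Z_k)$ is below $1.06$ with one OPA and below $1.003$ with two. With vacuum at the port, the noise at one of the band edges is at least $5.05$ times the DQL for every $\omega_0$.

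For $\Gamma>\gamma$, dephasing costs both its own noise and the noise of the gain that narrows the atomic line. On a flat band of width $B$ around resonance, with $\Gamma\ll B\ll\omega_m$, Eqs.~\eqref{vac} and \eqref{wblower} give $S_{min}\simeq2\Gamma/\gamma-1$.

Conventional CQNC, with no port and with phase readout, does much worse on this band. Its back action is multiplied by $i(\Gamma-\gamma)\omega/(\omega_m^2-\omega^2+i\Gamma\omega)$ instead of zero \cite{Wimmer}. To leading order, the mean square of this factor is $\pi(\Gamma-\gamma)^2/2\Gamma B$, and $\langle|\chi_m|^{-2}\rangle=B^2/3$. The shot and back-action terms are at least $1/\gamma$ times the geometric mean of these two numbers, which is
\begin{align}\label{conv}
\Big(\frac\Gamma\gamma-1\Big)\sqrt{\frac{\pi B}{6\Gamma}} .
\end{align}
For $\Gamma\gg\gamma$, our scheme therefore gains a factor of order $\sqrt{B/\Gamma}$.

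\subsection{Estimates}

Table \ref{tab} evaluates these formulas for the oscillator of Ref.~\cite{Singh}, using only the driven ensemble with vacuum at the port. We take $\kappa/2\pi=1$~MHz and $G=0.2\kappa$, together with $\kappa_0=\Gamma$ and $\eta=1$. The relation between power and coupling used in Ref.~\cite{Singh} gives $g/2\pi=53$~MHz for its 100~mW drive. Equation \eqref{shot} then adds less than $0.006$ to each row. In the first row, the total added noise falls from $0.51$ to $0.064$, a factor of about eight.

\begin{table}[t]
\caption{Band-averaged added noise for a flat weight, with $\omega_m/2\pi=300$~kHz and $\gamma/2\pi=30$~Hz, in units of $\hbar m\omega_m\gamma$. The conventional values are Eq.~\eqref{floor}, the atomic noise alone, and Eq.~\eqref{conv} alone, respectively. The last two columns follow from Eqs.~\eqref{vac} and \eqref{wblower}.}
\label{tab}
\begin{ruledtabular}
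\begin{tabular}{lcccc}
Band (kHz)&$\Gamma/\gamma$&Conventional&This scheme&Lower bound\\
\hline
0.3--30&1&0.502&0.058&0.058\\
0.3--30&10&5.0&1.10&0.86\\
270--330&10&92&19.0&18.0\\
\end{tabular}
\end{ruledtabular}
\end{table}

These values assume ideal matching of the couplings, and a dephasing rate that is independent of the drives. The thermal force must be added to them. As for Eq.~\eqref{floor}, the gain is visible only when the thermal noise is below the atomic noise. A thermal atomic bath raises the first term of Eq.~\eqref{Sat}, while the lower bounds remain valid.

\section{Summary and conclusion}\label{IV}

We have obtained the exact limit that the decay of auxiliary modes imposes on stationary linear force sensing. It is half the trace norm of the kernel \eqref{K}, and it also determines which noise curves can be attained. A hybrid system with an intracavity OPA and a driven negative-mass ensemble approaches the limit for any ratio $\Gamma/\gamma$, with exact cancellation of the back action.

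In general the optimal construction needs many modes. In the two cases solved in closed form it is simple. One ensemble suffices for matched damping, and one ensemble with a few OPAs suffices for wide bands. The limit is approached only at high power, and we have not optimized the sensor at fixed power. Time-dependent schemes \cite{Khalili26} and nonlinear schemes lie outside the class studied here.

\end{document}
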